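\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Boundedness and rates by explicit barriers for a porous medium equation with a decaying source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iagar, Latorre and S\'anchez recently proved that, for $N\geq3$, $1<p<m$ and $\sigma<-2$, the nontrivial nonnegative solutions to
$$
\partial_tu=\Delta u^m+(1+|x|)^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
$$
whose initial data decay fast enough satisfy
$$
0<C_1\leq\|u(t)\|_{\infty}\leq C_2, \quad t\in(0,\infty).
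$$
We give a proof of a few lines, by comparison with two explicit functions. It needs no elliptic existence theorem and no distinction of cases, and it applies to all bounded continuous data, without any decay. Two further explicit barriers yield the other three theorems of those authors, on the decay in outer sets, the expansion of the support and pointwise bounds, with no phase space analysis.
\end{abstract}

\noindent {\bf Mathematics Subject Classification 2020:} 35B40, 35B51, 35K57, 35K65.

\smallskip

\noindent {\bf Keywords and phrases:} porous medium equation, weighted source, uniform boundedness, explicit barriers, expansion of the support.

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+a(x)u^p \ \ {\rm in} \ \real^N\times(0,\infty), \quad u(\cdot,0)=u_0, \quad a(x):=(1+|x|)^{\sigma}.
\end{equation}
Throughout, the exponents satisfy
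\begin{equation}\label{range}
1<p<m, \quad \sigma<-2, \quad N\geq3,
\end{equation}
and the initial condition satisfies
\begin{equation}\label{icond}
u_0\in C(\real^N)\cap L^{\infty}(\real^N), \quad u_0\geq0, \quad u_0\not\equiv0.
\end{equation}

The size of the solutions for large times is decided by the tail of the weight. For $a\equiv1$ and $1<p<m$, all nontrivial solutions blow up \cite[Chapter IV]{S4}. For $-2<\sigma<0$ and $p$ close to one they are global but unbounded \cite{ILS25}. When $a$ is the characteristic function of a ball, $N\geq3$ and $p<m$, Ferreira and de Pablo \cite{FdP} showed that they are bounded, and built stationary solutions with any prescribed nonnegative limit at infinity. The range \eqref{range} was settled by Iagar, Latorre and S\'anchez \cite{ILS26}. Their main theorem bounds $\|u(t)\|_\infty$ from above and from below, and three more theorems give rates. Our aim is to prove these results more simply.

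\medskip

\noindent \textbf{Main results.} We write
$$
\cL w:=\partial_tw-\Delta w^m-a(x)w^p.
$$
\begin{definition}
A bounded continuous function $w\geq0$ on $\real^N\times[0,T]$, with $w^m\in L^2_{\rm loc}(0,T;H^1_{\rm loc}(\real^N))$, is a subsolution (supersolution, solution) if $\cL w\leq0$ (respectively $\geq0$, $=0$) in the sense of distributions on $\real^N\times(0,T)$. On $[0,T_*)$ we ask this for every $T<T_*$.
\end{definition}
The only outside input is the standard well-posedness theory, on which \cite{ILS26} also rests; see \cite[Theorems 3.1 and 5.1]{AdB91} and \cite[Proposition 2.2]{Su02}. We use it in the following form.
\begin{itemize}
\item \textbf{Existence.} Under \eqref{icond}, problem \eqref{eq1} has a unique maximal solution $u$, and $u$ is global if it is bounded on its interval of existence.
\item \textbf{Comparison.} If $v$ is a subsolution, $w$ is a supersolution and $v(\cdot,0)\leq w(\cdot,0)$, then $v\leq w$ as long as both are defined.
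\end{itemize}

The main theorem is \cite[Theorem 1.1]{ILS26}, with its decay hypothesis removed.
\begin{theorem}\label{th.bound}
Under \eqref{range} and \eqref{icond}, the solution $u$ is global and there are constants $0<C_1<C_2<\infty$ such that
$$
C_1\leq\|u(t)\|_{\infty}\leq C_2, \quad t\in(0,\infty).
$$
\end{theorem}

The rates are expressed through the positive exponents
\begin{equation}\label{exps}
\kappa:=-\frac{\sigma+2}{m-p}, \quad \beta:=\frac{1}{2+(m-1)\kappa}=-\frac{m-p}{\sigma(m-1)+2(p-1)}, \quad \alpha:=\kappa\beta.
\end{equation}
The upper rates require the two conditions
\begin{equation}\label{pc}
p<p_c(\sigma):=\frac{m(N+\sigma)}{N-2}, \quad {\rm that \ is,} \quad m\kappa<N-2,
\end{equation}
\begin{equation}\label{tail}
\sup_{x\in\real^N}(1+|x|)^{\kappa}u_0(x)<\infty.
\end{equation}
In \cite{ILS26} the data are continuous with $|x|^{\kappa}u_0(x)\to0$ as $|x|\to\infty$, so they are bounded and satisfy \eqref{tail}. The next three statements therefore contain \cite[Theorems 1.2--1.4]{ILS26}. All of them assume \eqref{range} and \eqref{icond}.

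\begin{theorem}\label{th.outer}
Let $\mathcal{O}_{\delta}(t):=\{x:|x|\geq\delta t^{\beta}\}$. For every sufficiently small $\delta>0$ there are $D_1,t_0>0$ such that
$$
\|u(t)\|_{L^{\infty}(\mathcal{O}_{\delta}(t))}\geq D_1t^{-\alpha}, \quad t>t_0.
$$
If \eqref{pc} and \eqref{tail} hold, this norm is also at most $D_2t^{-\alpha}$ for all $t>0$, with $D_2$ depending on $\delta$.
\end{theorem}

\begin{theorem}\label{th.supp}
Let $u_0$ have compact support, and set $R(t):=\sup\{|x|:u(x,t)>0\}$. There is $c_1>0$ such that
$$
c_1t^{\beta}\leq R(t)<\infty, \quad t>0.
$$
If \eqref{pc} holds, then also $R(t)\leq c_2t^{\beta}$ for $t>1$ and some $c_2>0$.
\end{theorem}

\begin{theorem}\label{th.lower}
There are $K_1,c,t_0>0$ such that
\begin{equation}\label{lower}
u(x,t)\geq K_1(1+|x|)^{-\kappa}, \quad |x|\leq ct^{\beta}, \ t\geq t_0.
\end{equation}
In particular, this bound holds on any given compact set for all large $t$. If \eqref{pc} and \eqref{tail} hold, then also $u(x,t)\leq K_2(1+|x|)^{-\kappa}$ for all $x$ and $t$ and some $K_2>0$.
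\end{theorem}

As in \cite{ILS26}, Theorem \ref{th.bound} is proved by trapping $u$ between stationary barriers; the gain comes from their choice. The upper barrier in \cite{ILS26} is a shifted singular steady state, which has a corner at the origin and requires a change of $\sigma$ when \eqref{pc} fails. The lower bound there combines the existence theorem of Brezis and Oswald \cite{BO86}, an auxiliary Dirichlet evolution problem and the spreading of positivity for the porous medium equation. We replace all of this by the two functions
$$
A\left(1+(1+|x|^2)^{-\theta/2}\right)^{1/m} \quad {\rm and} \quad \eps\left(1-\frac{|x-x_0|^2}{r^2}\right)_+^{2/m}.
$$
The rates in \cite{ILS26} come from a three-dimensional dynamical system and its critical points at infinity, together with radial monotonicity and an intersection argument. Here they come from Lemmas \ref{lem.sub} and \ref{lem.super}, each proved by one differentiation.

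These types of barrier have precedents. That a bounded potential of the weight controls the sublinear stationary equation is the theorem of Brezis and Kamin \cite[Theorem 1]{BK92}, and our first function is an explicit instance of their idea. Subsolutions with the Barenblatt profile are a classical tool for $a\equiv1$, see \cite[Chapter IV]{S4}. For an equation with a variable density, Meglioli and Punzo \cite{MP} used power supersolutions with the same range of exponents $\theta$ as ours, as well as truncated barriers checked through an inequality in one variable. The stationary supersolution in Lemma \ref{lem.super} is a smooth version of the one in \cite[Lemma 2.2]{ILS26}. No result of these works is used in our proofs.

\medskip

\noindent \textbf{Structure of the paper.} Section \ref{sec.bound} contains the whole proof of Theorem \ref{th.bound}. The later sections serve only for the rates: Section \ref{sec.tech} introduces the barriers with moving support, and Section \ref{sec.rates} deduces Theorems \ref{th.outer}--\ref{th.lower}. A short discussion closes the note.

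\section{Two stationary barriers. Proof of Theorem \ref{th.bound}}\label{sec.bound}

Set $\rho(x):=(1+|x|^2)^{1/2}$. Then $1\leq\rho\leq1+|x|\leq\sqrt2\rho$, so $a\leq\rho^{\sigma}$. For $\theta>0$,
\begin{equation}\label{lap}
-\Delta\rho^{-\theta}=\theta\rho^{-\theta-2}\left[N-(\theta+2)\frac{|x|^2}{\rho^2}\right]\geq\theta(N-2-\theta)\rho^{-\theta-2}.
\end{equation}

\begin{lemma}\label{lem.above}
Fix $0<\theta<\min\{N-2,-\sigma-2\}$. For all large $A$, the function $\overline{U}:=A(1+\rho^{-\theta})^{1/m}$ is a supersolution.
\end{lemma}
\begin{proof}
Since $\overline{U}\leq2A$ and $a\leq\rho^{-\theta-2}$, \eqref{lap} gives
$$
\cL\overline{U}\geq\rho^{-\theta-2}\left[\theta(N-2-\theta)A^m-(2A)^p\right].
$$
This is positive for large $A$, because $m>p$.
\end{proof}

\begin{lemma}\label{lem.below}
Let $B=B(x_0,r)$ be any ball and $z:=(1-|x-x_0|^2/r^2)_+$. For all small $\eps>0$, the function $\underline{U}:=\eps z^{2/m}$ is a subsolution.
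\end{lemma}
\begin{proof}
The function $\underline{U}^m=\eps^mz^2$ is $C^{1,1}$ on $\real^N$ and vanishes outside $B$, so it suffices to compute in $B$. There $a\geq a_0:=\inf_Ba>0$ and $z^{2p/m}\geq z^2$, whence
$$
-\cL\underline{U}\geq\eps^m\left[\frac{8}{r^2}-\frac{4(N+2)}{r^2}z+a_0\eps^{p-m}z^2\right].
$$
The quadratic in $z$ is nonnegative once $\eps^{m-p}\leq2a_0r^2/(N+2)^2$, as its discriminant is then nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.bound}]
\textbf{Upper bound.} Take $A\geq\|u_0\|_{\infty}$ in Lemma \ref{lem.above}. Then $u_0\leq A\leq\overline{U}$, and comparison gives $u\leq\overline{U}\leq2A$. In particular, $u$ is global.

\smallskip

\noindent\textbf{Lower bound.} By \eqref{icond} there is a ball $B$ with $\inf_Bu_0>0$. Take $\eps\leq\inf_Bu_0$ in Lemma \ref{lem.below}. Then $\underline{U}\leq u_0$, and comparison gives $\|u(t)\|_{\infty}\geq\|\underline{U}\|_{\infty}=\eps$ for all $t>0$.
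\end{proof}

\section{Some barriers with moving support}\label{sec.tech}

Put $n:=1/(m-1)$, so that $mn=n+1$. Both moving barriers have the form $w=hg_+^n$, where $h>0$ and $g$ are smooth and $\nabla_xg\neq0$ on $\{g=0\}$. Thus $w$ is continuous, and $w^m=h^mg_+^{n+1}$ is $C^1$ with zero gradient on $\{g=0\}$. In $\{g>0\}$, both $\partial_tw$ and $D^2w^m$ are locally $O(g^{n-1})$, hence integrable up to the interface. The distribution $\cL w$ therefore has no singular part, and it is enough to check its sign in $\{g>0\}$.

\subsection{Small subsolutions}

The subsolutions are Barenblatt profiles whose radius may grow at any fraction of a certain maximal speed.

\begin{lemma}\label{lem.sub}
Fix $x_0\in\real^N$ and $r>0$, and let
$$
S(t):=\left(r^{1/\beta}+\frac{\eps^{m-1}}{\beta}t\right)^{\beta}.
$$
If $\eps>0$ is small enough, then for every $\lambda\in[0,1]$ the function
$$
w_{\lambda}(x,t):=\eps s^{-\kappa}\left(1-\frac{|x-x_0|^2}{s^2}\right)_+^{n}, \quad s=s(t):=S(\lambda t),
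$$
is a subsolution.
\end{lemma}
\begin{proof}
By \eqref{exps}, we have $s\geq r$ and $0\leq s'\leq\eps^{m-1}s^{-1-(m-1)\kappa}$. We work where $z:=1-|x-x_0|^2/s^2>0$. There $1+|x|\leq Ms$ with $M:=1+(1+|x_0|)/r$, and $z^{np}\geq z^{n+1}$. Set $Q:=\eps^ms^{-m\kappa-2}z^{n-1}$. Using $\sigma-p\kappa=-m\kappa-2$ in the last line, we find
\begin{align*}
\partial_tw_{\lambda}&=\eps s^{-\kappa-1}s'z^{n-1}\left[2n(1-z)-\kappa z\right]\leq2nQ,\\
\Delta w_{\lambda}^m&=2(n+1)\left[2n-(N+2n)z\right]Q,\\
aw_{\lambda}^p&\geq M^{\sigma}\eps^ps^{\sigma-p\kappa}z^{n+1}=M^{\sigma}\eps^{p-m}z^2Q.
\end{align*}
Hence
$$
-\cL w_{\lambda}\geq Q\left[2n(2n+1)-2(n+1)(N+2n)z+M^{\sigma}\eps^{p-m}z^2\right].
$$
The quadratic does not depend on $\lambda$, and its discriminant is negative for small $\eps$.
\end{proof}

\subsection{Large supersolutions}

The supersolutions are obtained from a stationary one by subtracting a function of time from its power $m-1$.

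\begin{lemma}\label{lem.super}
Let $0<k\leq\kappa$ satisfy $d:=N-2-mk>0$. Put $b:=(m-1)k$ and let $A^{m-p}\geq2/(mkd)$. Then $A\rho^{-k}$ is a supersolution. Moreover, there is $\mu=\mu(m,k,N)>0$ such that, for every $s_0>1$,
$$
W(x,t):=A\left(\rho^{-b}-s^{-b}\right)_+^{n}, \quad s=s(t):=\left(s_0^{b+2}+(b+2)m\mu A^{m-1}t\right)^{1/(b+2)},
$$
is a supersolution.
\end{lemma}
\begin{proof}
Since $k\leq\kappa$, we have $a\leq\rho^{-2-(m-p)k}$, and so
\begin{equation}\label{react}
a\,(A\rho^{-k})^{p-1}\leq A^{p-1}\rho^{-b-2}.
\end{equation}
Together with \eqref{lap} for $\theta=mk$, this gives $\cL(A\rho^{-k})\geq(mkdA^m-A^p)\rho^{-mk-2}\geq0$.

For $W$, we work where $g:=\rho^{-b}-s^{-b}>0$, and set
$$
\zeta:=\rho^bg=1-(\rho/s)^b\in(0,1), \quad P:=mkA^mg^{n-1}\rho^{-2b-2}.
$$
We have $s'=m\mu A^{m-1}s^{-b-1}$ and $|\nabla g|\leq b\rho^{-b-1}$. Since $N-2-b=k+d$, \eqref{lap} gives $-\Delta g\geq b(k+d)\rho^{-b-2}$. Using also $nb=k$, $(n+1)b=mk$, $W\leq A\rho^{-k}$ and \eqref{react}, we obtain
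\begin{align*}
\partial_tW&=kAg^{n-1}s^{-b-1}s'=\mu(1-\zeta)^{2+2/b}P,\\
-\Delta W^m&=(n+1)A^mg^{n-1}\left[-g\Delta g-n|\nabla g|^2\right]\geq\left[(k+d)\zeta-k\right]P,\\
aW^p&\leq A^{p-1}\rho^{-b-2}W=\frac{A^{p-m}}{mk}\zeta P\leq\frac d2\,\zeta P.
\end{align*}
Hence
$$
\cL W\geq P\left[\mu(1-\zeta)^{2+2/b}+\left(k+\frac d2\right)\zeta-k\right].
$$
The bracket is nonnegative for $\zeta\geq\zeta_0:=k/(k+d/2)$, and $\zeta_0<1$. It is also nonnegative for $\zeta<\zeta_0$ if we choose $\mu:=k(1-\zeta_0)^{-2-2/b}$.
\end{proof}

\section{Proof of Theorems \ref{th.outer}, \ref{th.supp} and \ref{th.lower}}\label{sec.rates}

All the lower bounds follow from one estimate.

\begin{proposition}\label{prop.lower}
Let $B(x_0,r)$ be a ball on which $\inf u_0>0$, and let $S$ be as in Lemma \ref{lem.sub}. If $\eps>0$ is small enough, then
\begin{equation}\label{family}
u(x,t)\geq\eps L^{-\kappa}\left(1-\frac{|x-x_0|^2}{L^2}\right)_+^n \quad \mbox{whenever} \ \ r\leq L\leq S(t).
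\end{equation}
\end{proposition}
\begin{proof}
Take $\eps$ as in Lemma \ref{lem.sub}, with $\eps r^{-\kappa}\leq\inf_{B(x_0,r)}u_0$. Then $w_{\lambda}(\cdot,0)\leq u_0$, so $u\geq w_{\lambda}$ for every $\lambda\in[0,1]$. Given $t$ and $L$, choose $\lambda$ with $S(\lambda t)=L$.
\end{proof}

We fix $x_0$, $r$ and $\eps$ as above and put $c_1:=(\eps^{m-1}/\beta)^{\beta}$, so that $S(t)\geq c_1t^{\beta}$.

\begin{proof}[Proof of Theorem \ref{th.lower}]
Set $\Lambda:=\max\{r,2,2|x_0|\}$, $c:=c_1/(2\Lambda)$ and $t_0:=c^{-1/\beta}$. Let $t\geq t_0$ and $|x|\leq ct^{\beta}$, so that $1+|x|\leq2ct^{\beta}$. Then $L:=\Lambda(1+|x|)$ satisfies $r\leq L\leq S(t)$ and $|x-x_0|\leq L/2$. Thus \eqref{family} gives \eqref{lower} with $K_1:=\eps(3/4)^n\Lambda^{-\kappa}$.

Under \eqref{pc} we may take $k=\kappa$ in Lemma \ref{lem.super}, and \eqref{tail} gives $u_0\leq A\rho^{-\kappa}$ for large $A$. By comparison, $u\leq A\rho^{-\kappa}\leq2^{\kappa/2}A(1+|x|)^{-\kappa}$.
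\end{proof}

\begin{proof}[Proof of Theorem \ref{th.outer}]
Let $0<\delta<c$ and $t>t_0$. On the annulus $\delta t^{\beta}\leq|x|\leq ct^{\beta}$, \eqref{lower} gives $u\geq K_1(2c)^{-\kappa}t^{-\alpha}$. Under \eqref{pc} and \eqref{tail}, the upper bound in Theorem \ref{th.lower} gives $u\leq K_2\delta^{-\kappa}t^{-\alpha}$ on $\mathcal{O}_{\delta}(t)$ for all $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.supp}]
Taking $L=S(t)$ in \eqref{family} shows that $u(t)>0$ in $B(x_0,S(t))$. Hence $R(t)\geq S(t)\geq c_1t^{\beta}$.

Next, fix any $k\in(0,\kappa]$ with $mk<N-2$. Choose $s_0$ larger than the maximum of $\rho$ on ${\rm supp}\,u_0$. Then $\rho^{-b}-s_0^{-b}$ has a positive minimum on ${\rm supp}\,u_0$, so the function $W$ of Lemma \ref{lem.super} satisfies $W(\cdot,0)\geq u_0$ for large $A$. By comparison $u\leq W$, and therefore
\begin{equation}\label{Rk}
R(t)\leq s(t)\leq C(1+t)^{1/(2+(m-1)k)}, \quad t>0.
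\end{equation}
Under \eqref{pc} we take $k=\kappa$, and the exponent in \eqref{Rk} equals $\beta$.
\end{proof}

\section*{Final discussion: extensions and open questions}

\noindent \textbf{1. Other weights.} The proof of Theorem \ref{th.bound} uses neither the symmetry nor the exact form of $a$. It needs only that $a$ be continuous with $0<a\leq C(1+|x|)^{\sigma}$. The barriers for the other theorems need in addition $a\geq C^{-1}(1+|x|)^{\sigma}$. The assumption $N\geq3$ enters only through the supersolutions.

\medskip

\noindent \textbf{2. What is not addressed.} When \eqref{pc} fails, \eqref{Rk} holds for every $0<k<(N-2)/m$, but it does not match the lower bound $c_1t^{\beta}$. We make no claim on the exact rates in that range. The questions raised in \cite{ILS26} on asymptotic profiles, on $\sigma=-2$ and on $N\leq2$ are also outside the scope of this note.

\end{document}
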